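\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\bv}{\boldsymbol\varpi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\postponed}{\hfill$\diamond$}

\begin{document}
\title[Irregular Minimal Affinizations]{Minimality and Non-Minimality of\\ Irregular Affinizations in Types $D$ and $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a simple Lie algebra of type $D$ or $E$. We prove, with no extra hypothesis, the conjecture of Moura and Pereira on the non-minimality of coherent preminimal affinizations, and we show that all other irregular preminimal affinizations of order two are minimal. We then classify the minimal affinizations of irregular weights supported on three nodes, for all such supports except two in type $E_8$. The list includes affinizations of order zero, which do not occur in type $D_4$.
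\end{abstract}

\maketitle

\section{Introduction}

The minimal affinizations of a simple $U_q(\g)$-module $V_q(\lambda)$, introduced in \cite{C1}, are its smallest enlargements to modules for the quantum loop algebra. Their classification is known unless $\lambda$ is \emph{irregular}. This means that $\g$ is of type $D$ or $E$, that $\lambda$ vanishes at the trivalent node, and that its support meets all three legs of the diagram. For type $D_4$, Chari and Pressley \cite{CP2} reduced the irregular case to three families, and Moura and Pereira \cite{MP1} finished it by eliminating one of them. Type $D$ is the subject of Pereira's thesis \cite{P} and of the project begun in \cite{MP2}. For type $E$, the furthest result known to us is the main theorem of \cite{MP1}.

Let us describe the results informally. The Drinfeld polynomial of a minimal affinization restricts to a minimal one on each leg. Its \emph{order} counts the pairs of legs on whose joining path it is still minimal. In order two, the two good paths share a leg, and the polynomial is \emph{coherent} or \emph{incoherent} according as the spectral parameters run along them in matching or in opposite directions. Conjecture 2.4.2 of \cite{MP1} predicts that a coherent affinization is not minimal if the shared leg, together with the trivalent node, carries at most one node of the support. It is proved in \cite[Theorem 2.4.4]{MP1} in three situations:
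\begin{itemize}
\item in type $D$;
\item when the support contains the three neighbours of the trivalent node and the shared leg has more than one node;
\item in type $E_6$, when the support consists of the extremal nodes.
\end{itemize}

Theorem \ref{t:two} proves the whole conjecture and decides minimality for every irregular preminimal affinization of order two. The new ingredient is that, in the coherent case, the modules attached to the two unshared legs have an irreducible tensor product.

Theorem \ref{t:three} treats all orders. It lists the minimal affinizations when each leg carries one node of the support, unless $\g$ is of type $E_8$ and the end of the long leg is in the support. In type $D_4$ this is the list of \cite{CP2,MP1}. We have not compared our list with the text of \cite{P} and claim no priority in type $D$. We do not obtain the classification in orders zero and one for larger supports.

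We use right-negativity from \cite{FM1}, the geometric character formula of \cite{HL}, the cyclicity criterion of \cite{C2}, one multiplicity computation from \cite{MP1}, and an argument in the style of \cite{MY1}. For earlier work on the reducibility of tensor products of fundamental and Kirillov--Reshetikhin (KR) modules, and its relation to quiver representations, see \cite{C2,F,FuM,OS}. Here we need to know at which weights the reducibility first appears.

Section \ref{s:main} fixes notation and states the theorems. Section \ref{s:back} collects the background. Theorem \ref{t:two} is proved in Section \ref{ss:two}. Sections \ref{ss:pair} and \ref{ss:comp} study tensor products of KR modules, and Theorem \ref{t:three} is proved in Section \ref{ss:three}.

\section{The Main Results}\label{s:main}

A statement whose proof is deferred ends with $\diamond$.

\subsection{Algebras and Representations}
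Let $\g$ be of type $D$ or $E$, with set of nodes $I$ numbered as in Bourbaki and trivalent node $i_*$. Write $[i,j]$ for the path joining two nodes and $d(i,j)$ for its length. For $J\subseteq I$, let $Q_J^+$ be the monoid generated by the simple roots $\alpha_j$, $j\in J$, and put $\vartheta_J=\sum_{j\in J}\alpha_j$ and $Q^+=Q_I^+$.

We consider finite-dimensional type $1$ modules for the quantum loop algebra over $\mathbb F=\overline{\mathbb C(q)}$. We write the group $\mathbb F^\times$ of spectral parameters additively, with $q$ written as $1$, and call its elements \emph{times}. Thus $t<t'$ means $t'-t\in\Z_{>0}$. Drinfeld polynomials are the dominant monomials $\bo$ in the variables $Y_{i,t}$, and $V_q(\bo)$ is the corresponding simple module. The \emph{string} at $i$ with start $x$ and end $y=x+2m$ is
\[
Y_{i,x+1}Y_{i,x+3}\cdots Y_{i,y-1}.
\]
Its simple module is a KR module.

The \emph{shifts} $Y_{i,t}\mapsto Y_{i,t+c}$ and the \emph{reversal} $Y_{i,t}\mapsto Y_{i,-t}$, applied to Drinfeld polynomials, induce ring automorphisms of the Grothendieck ring that preserve ordinary characters. The reversal comes from the Cartan involution composed with duality; see \cite{C2}.

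\subsection{Minimal Affinizations}
For a module $V$ with top weight $\lambda$, put $n_\eta(V)=\dim V_{\lambda-\eta}$. Two affinizations of $V_q(\lambda)$ are equivalent if they have the same character. The partial order of \cite{C1} can be written as
\begin{equation}\label{e:order}
V'\le V\iff n_\eta(V')<n_\eta(V)\text{ for every minimal }\eta\text{ with }n_\eta(V')\ne n_\eta(V).
\end{equation}
Indeed, the maximal weights of a virtual character, with their coefficients, are the maximal terms of its decomposition into irreducible characters. Minimal affinizations are simple, and every affinization lies above a minimal one \cite{C1}.

Let $J$ be a path. By \cite{CP0}, the restriction $\bo_J$ gives a minimal affinization exactly when it has one string, with start $x_i$ and end $y_i$, at each node $i$ of its support, and $J$ can be oriented so that
\[
x_j=y_i+d(i,j)\quad\text{whenever $j$ is the node of the support following $i$.}
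\]
We then say that $\bo$ is minimal on $J$ and \emph{increases} in that direction. Such modules are irreducible over $U_q(\g_J)$.

Let $L_1,L_2,L_3$ be the components of $I\setminus\{i_*\}$, labelled in any order. One calls $\bo$ \emph{preminimal} if it is minimal on each $L_a\cup\{i_*\}$. Every minimal affinization is preminimal \cite[Proposition 4.2]{CP1}. The \emph{order} of $\bo$ is the number of pairs $\{a,b\}$ such that $\bo$ is minimal on $L_a\cup\{i_*\}\cup L_b$.

Let $\lambda$ be irregular; then the order is at most two. Let $i_a$ be the node of $\supp\lambda\cap L_a$ nearest to $i_*$, and set
\[
d_a=d(i_a,i_*),\qquad \lambda_a=\lambda(h_{i_a}),\qquad \vartheta_{ab}=\vartheta_{[i_a,i_b]},\qquad \vartheta=\vartheta_{[i_1,i_2]\cup[i_2,i_3]}.
\]
For preminimal $\bo$, write $\bo=\bo_1\bo_2\bo_3$ with $\bo_a$ supported on $L_a$, and let $x_a,y_a$ be the start and end of the string at $i_a$. Finally, let $J_c$ be obtained from $I$ by deleting $i_c$ and the nodes of $L_c$ beyond it.

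\subsection{Coherent and Incoherent Affinizations}
If $\bo$ has order two, label the legs so that the shared leg is $L_2$. Following \cite{MP1}, $\bo$ is \emph{coherent} if it increases towards $L_2$ on both paths or away from $L_2$ on both, and \emph{incoherent} otherwise. If $L_2$ carries two or more nodes of the support, $\bo$ is necessarily coherent.

\begin{thm}\label{t:two}
Let $\lambda$ be irregular and let $\bo$ be preminimal of weight $\lambda$ and order two.
\begin{enumerate}
\item[(a)] If $\bo$ is coherent and $\#(\supp\lambda\cap L_2)=1$, then $V_q(\bo)$ is not minimal. In fact $V_q(\bo)>V_q(\bv)$ for every incoherent $\bv$ with the same weight and the same shared leg.
\item[(b)] In every other case $V_q(\bo)$ is a minimal affinization.\postponed
\end{enumerate}
\end{thm}

\begin{cor}
Conjecture 2.4.2 of \cite{MP1} holds in all types $D$ and $E$.
\end{cor}

\begin{proof}
The conjecture concerns coherent $\bo$ of order two such that $L_2\cup\{i_*\}$ carries at most one node of the support. For irregular weights, apply Theorem \ref{t:two}(a). Otherwise the support lies in a path, and then minimal affinizations have order three by \cite{CP1} (see \cite[Theorem 2.3.2(a)]{MP1}).
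\end{proof}

\subsection{Weights Supported on Three Nodes}
Suppose $\supp\lambda=\{i_1,i_2,i_3\}$, so that each $\bo_a$ is a string. Define the integer $P_{ab}$, when it exists, by
\[
x_b=y_a+d_a+d_b-2(P_{ab}-1).
\]
For distinct $a,b,c$ we have
\begin{equation}\label{e:triangle}
P_{ab}+P_{bc}=P_{ac}+\lambda_b+d_b+1 .
\end{equation}
Given a labelling of the legs and integers
\[
1\le p\le\min(\lambda_1,\lambda_2),\qquad 1\le r\le\min(\lambda_2,\lambda_3),
\]
let $\bo(p,r)$ be the product of three strings with $P_{12}=p$ and $P_{23}=r$. It is unique up to shift, and
\[
P_{13}=1-k,\qquad\text{where}\quad k=\lambda_2+d_2+2-p-r.
\]
Define a set $\mathcal K$ of positive integers, and numbers $\rho_k$ for $k\in\mathcal K$, by the following table. In all cases not listed, $\mathcal K=\emptyset$. Put also $\rho_0=1$.
\[
\begin{array}{c|c|c|c|c}
\g & i_2 & \{i_1,i_3\} & \mathcal K & \rho_k\\ \hline
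D_n & \text{any} & \{n-1,n\} & k\text{ even},\ 0<k<d_2 & k/2+1\\
E_n & 1 & \{2,j\},\ j\ge5 & 1\le k\le n-j & \lfloor k/2\rfloor+1\\
E_n & 6 & \{2,3\} & 1 & 1\\
E_n & 7 & \{2,3\} & 1,2,3 & k\\
E_n & 7 & \{1,2\} & 2 & 1
\end{array}
\]

\begin{thm}\label{t:three}
Let $\lambda$ be irregular and supported on three nodes. If $\g$ is of type $E_8$, assume $8\notin\supp\lambda$. Then $V_q(\bo)$ is a minimal affinization of $V_q(\lambda)$ if and only if, for some labelling of the legs, $\bo=\bo(p,r)$ and one of the following holds:
\begin{enumerate}
\item[(a)] $p=r=1$;
\item[(b)] $k\in\mathcal K\cup\{0\}$ and, with $\rho=\min(\rho_k,\lambda_1,\lambda_3)$,
\begin{equation}\label{e:ineq}
p+\rho\le\lambda_1+d_1+1\qquad\text{and}\qquad r+\rho\le\lambda_3+d_3+1.
\end{equation}
\end{enumerate}
The only equivalences in this list come from shifts and from the reversal, which exchanges $L_1$ with $L_3$ and $p$ with $r$.\postponed
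\end{thm}

\begin{rem}
The inequalities \eqref{e:ineq} are automatic when $\rho_k\le2$. Case (a) gives the incoherent affinizations, and $k=0$ extends the order-one family of \cite{CP2}. If $k>0$ and $p,r\ge2$, the order is zero. For example, in type $E_6$ the weight $3(\omega_2+\omega_3+\omega_6)$ has six classes of minimal affinizations: three of order two, two of order one, and one of order zero.
\end{rem}

\section{Technical Background}\label{s:back}

\subsection{Reduction to Diagram Subalgebras}
For $J\subseteq I$, the weight spaces of $V_q(\bo)$ indexed by $\eta\in Q_J^+$ form the simple module $V_q(\bo_J)$; see \cite{CP1}. We say that $V'\le V$ \emph{on $J$} if \eqref{e:order} holds for $\eta\in Q_J^+$. This is implied by $V'\le V$.

If $J$ is the union of two non-adjacent subdiagrams, $V_q(\bo_J)$ is an outer tensor product. Hence
\begin{equation}\label{e:split}
n_{\eta+\eta'}(V_q(\bo))=n_\eta(V_q(\bo))\,n_{\eta'}(V_q(\bo))
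\end{equation}
whenever $\eta$ and $\eta'$ have disjoint, non-adjacent supports.

\begin{lem}\label{l:compare}
Let $V,V'$ be simple affinizations of $V_q(\lambda)$, with $\lambda$ irregular. Suppose that $V'\le V$ on each of $J_1,J_2,J_3$, and that $n_\eta(V')<n_\eta(V)$ for some $\eta\le\vartheta$. Then $V'<V$.
\end{lem}

\begin{proof}
Let $\zeta$ be minimal with $n_\zeta(V')\ne n_\zeta(V)$. By \eqref{e:split}, its support is connected. If that support misses some $i_c$, it lies in one of $J_1,J_2,J_3$, and the first hypothesis applies. Otherwise $\zeta\ge\vartheta\ge\eta$, so $\zeta=\eta$.
\end{proof}

\subsection{qCharacters}
Put $A_{i,t}=Y_{i,t-1}Y_{i,t+1}\prod_{d(i,j)=1}Y_{j,t}^{-1}$. For a finite multiset $v$ of points $(i,t)$, let $A^{-v}$ be the product of the corresponding $A_{i,t}^{-1}$, and let $|v|\in Q^+$ be the sum of the corresponding $\alpha_i$. We say that $v$ \emph{occurs} in a module with top $\ell$-weight $\bo$ if $\bo A^{-v}$ is one of its $\ell$-weights. We use three standard facts.
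\begin{enumerate}
\item[(Q1)] qCharacters are multiplicative, and all $\ell$-weights of $V_q(\bo)$ have the form $\bo A^{-v}$ \cite{FR,FM1}.
\item[(Q2)] The generator $x^\pm_{j,n}$ maps the $\ell$-weight space of $\mathbf m$ into the sum of those of the $\mathbf mA_{j,t}^{\pm1}$. As a function of $n$, the component indexed by $t$ is a polynomial times the $n$-th power of the spectral parameter $t$. The polynomial is constant if both spaces are one-dimensional. See \cite[Section 3]{MY2}. In particular, if $v\ne0$ occurs in a simple module, so does $v-z$ for some $z\in v$.
\item[(Q3)] If $\bo A^{-v}$ is dominant and no point of $v$ is later than $(i,t)\in v$, then $Y_{i,t+1}$ appears in $\bo$. Indeed, this variable has negative exponent in $A^{-v}$.
\end{enumerate}

\begin{lem}\label{l:pole}
Let $z=(j,x)$ appear exactly once in $v$. Suppose that $v$ and $v-z$ occur in $V_q(\bo)$ with multiplicity one, and that $v-z'$ does not occur for $z'\ne z$. Then, in $\bo A^{-(v-z)}$, the exponent of $Y_{j,x-1}$ exceeds that of $Y_{j,x+1}$ by exactly one.
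\end{lem}

\begin{proof}
Let $w,w'$ span the $\ell$-weight spaces of $v$ and $v-z$, and let $\xi\in\mathbb F^\times$ be the parameter $x$. By simplicity, $w$ is not singular and lies in the span of the images of the lowering operators. So by (Q2) the components of $x^\pm_{j,n}$ between $w$ and $w'$ are nonzero constant multiples of $\xi^n$.

Take the $w'$-component of
\[
(q-q^{-1})[x^+_{j,n},x^-_{j,0}]w'=(\phi^+_{j,n}-\phi^-_{j,n})w'.
\]
Since $z\notin v-z$, the coefficient of $\xi^n$ on the left is a nonzero constant. Hence the rational eigenvalue of $\phi_j(u)$ on $w'$ has a simple pole at $u=\xi^{-1}$. The order of that pole is the stated difference of exponents.
\end{proof}

\subsection{KR Modules and the Preprojective Algebra}
Let $\Pi$ be the preprojective algebra of the diagram and $N_i$ the injective hull of its simple module at $i$. Grade $N_i$ so that the socle has degree $0$ and arrows lower the degree by $1$.

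A nonzero homogeneous vector $\gamma\in N_i$ at node $j$ has degree $d(i,j)+2\ell$ for some $\ell\ge0$. We call $\ell$ its \emph{level}. Let $\delta(\gamma)\in Q^+$ be the dimension vector of the submodule generated by $\gamma$. Its support is connected, and $\delta(\gamma)\ge\vartheta_{[i,j]}$. The largest submodule of $N_i$ supported on a subdiagram containing $i$ is the analogous module for that subdiagram. In particular, if $\delta(\gamma)$ is supported on $[i,j]$, then $\gamma$ has level $0$.

For the string at $i$ with start $x$ and end $y=x+2m$, consider the $\Pi[\epsilon]$-module
\[
K=\bigoplus_{s=1}^mN_i\otimes e_s,\qquad \epsilon e_s=e_{s-1},\quad e_0=0 .
\]
A vector of degree $t$ in the \emph{layer} $N_i\otimes e_s$ is given the time $y-2(s-1)+t$.

\begin{thm}[{\cite[Theorem 4.8]{HL}; see also \cite[Section 5]{FuM}}]\label{t:HL}
The multiplicity of $v$ in the KR module of this string is the Euler characteristic of the variety of time-graded submodules of $K$ of graded dimension $v$.\qed
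\end{thm}

Consequently, a nonzero $v$ occurring in this KR module contains $(i,y)$, and all its times are later than $x$.

\section{Proofs}

\subsection{Proof of Theorem \ref{t:two}}\label{ss:two}

\begin{lem}\label{l:aligned}
Suppose that $\bo_1$ and $\bo_3$ increase towards $i_*$ and that $y_1+d_1=y_3+d_3$. Then $V_q(\bo_1)\otimes V_q(\bo_3)$ is simple.
\end{lem}

\begin{proof}
Put $T=y_1+d_1$. We claim that, for $a=1,3$, any $v$ occurring in $V_q(\bo_a)$ is either supported on $L_a$ or contains $(i_*,T)$.

Suppose $v$ is not supported on $L_a$. By (Q2), there is an occurring $v'\le v$ with exactly one point outside $L_a$. By \eqref{e:split}, that point lies at $i_*$. So we may work on the path $L_a\cup\{i_*\}$, numbered $1,\dots,n$ with $n=i_*$.

There the qcharacter is given by the tableau formula of type $A$ (\cite{FM2}; equivalently \cite[Theorem 6.1]{MY1}), which reads as follows. Each factor $Y_{i,t}$ of $\bo_a$ gives a column of height $i$. The columns are placed from left to right by increasing time, with their bottoms aligned. The $\ell$-weights are indexed by the semistandard fillings with entries at most $n+1$. Points at node $n$ come exactly from entries $n+1$, and such an entry in the column of $Y_{i,t}$ gives the point $(n,t+1+n-i)$.

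An entry $n+1$ must be in the bottom row. So if there is one, there is one in the last column. That column belongs to $Y_{i_a,y_a-1}$ and gives the point $(i_*,T)$. This proves the claim.

Now let $V_q(\bo_1\bo_3A^{-v})$ be a composition factor of the tensor product. Write $v=v_1+v_3$ with $v_a$ occurring in $V_q(\bo_a)$. All variables in $\bo_1\bo_3$ have times earlier than $T$, so $(i_*,T)\notin v$ by (Q3). By the claim, $|v|\in Q^+_{L_1\cup L_3}$. For such weights, \eqref{e:split} shows that the tensor product and $V_q(\bo_1\bo_3)$ have the same multiplicities. Hence $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
(a) Put $V=V_q(\bo)$ and $V'=V_q(\bv)$. Such $\bv$ exist, since the strings on $L_3$ can be reflected about the centre of the string on $L_2$. We check the hypotheses of Lemma \ref{l:compare}.

On $J_1$, and likewise on $J_3$, the restrictions of $\bo$ and $\bv$ differ by a shift and possibly the reversal. So $V$ and $V'$ have the same character there.

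After a reversal we may assume that $\bo$ increases towards $L_2$. Then $y_1+d_1=y_3+d_3=x_2-d_2$, and Lemma \ref{l:aligned} applies. The modules $V_q(\bv_a)$ and $V_q(\bo_a)$ have the same character. So for $\eta\in Q_{J_2}^+$,
\[
n_\eta(V')=n_\eta(V_q(\bv_1\bv_3))\le n_\eta(V_q(\bv_1)\otimes V_q(\bv_3))=n_\eta(V_q(\bo_1\bo_3))=n_\eta(V).
\]

Finally we use \cite[Proposition 2.4.6]{MP1}, which holds in all types without the extra hypotheses of the main theorem there. It says that $V_q(\mu)$ has the same multiplicity in $V$ and $V'$ for $\mu>\lambda-\vartheta$, while $V_q(\lambda-\vartheta)$ has multiplicity $1$ in $V$ and $0$ in $V'$. Thus $n_\vartheta(V')<n_\vartheta(V)$, and Lemma \ref{l:compare} gives $V'<V$.

(b) Let $V_q(\bv)\le V_q(\bo)$ be minimal. Since $\bo$ is minimal on the two paths containing $L_2$, so is $\bv$. Hence $\bv$ has order two, with shared leg $L_2$. Up to shift and reversal, such a polynomial is determined by its weight and by whether it is coherent.

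If $L_2$ carries two or more nodes of the support, both $\bo$ and $\bv$ are coherent. Otherwise $\bo$ is incoherent by assumption, and $\bv$ is incoherent by (a). In both cases the two affinizations are equivalent.
\end{proof}

\subsection{Tensor Products of Two KR Modules}\label{ss:pair}
From now on, assume the hypotheses of Theorem \ref{t:three}. Let $\bo$ be a product of three strings, and put $V_a=V_q(\bo_a)$.

A \emph{defect} of the pair $\{a,b\}$ is an element $|v|\neq0$ such that $V_q(\bo_a\bo_bA^{-v})$ is a composition factor of $V_a\otimes V_b$. Thus
\begin{equation}\label{e:defect}
n_\eta(V_q(\bo_a\bo_b))<n_\eta(V_a\otimes V_b)
\end{equation}
when $\eta$ is a defect, while the two sides are equal when $\eta$ lies above no defect. The right-hand side does not depend on the positions of the strings.

Write $a\to b$ if $P_{ab}$ exists and $P_{ab}\le\min(\lambda_a,\lambda_b)$. This implies $x_a<x_b$. The reversal preserves defects and exchanges $P_{ab}$ with $P_{ba}$.

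\begin{prop}\label{p:lower}
If $\{a,b\}$ has a defect, then $a\to b$ or $b\to a$. In the first case, every defect is at least $s\,\delta(\gamma)$ for some $s\ge1$ and some $\gamma\in N_{i_a}$ at node $i_b$ of level $s-P_{ab}$.
\end{prop}

\begin{proof}
Let $v\ne0$ give a composition factor. Write $v=v_a+v_b$ with $v_a,v_b$ occurring in $V_a,V_b$. If $v_a\ne0$, it contains $(i_a,y_a)$. Then (Q3) shows that $y_a<y_b$ and that all times in $v_a$ are earlier than $y_b$. The same holds with $a$ and $b$ exchanged, so only one of $v_a,v_b$ is nonzero. Say $v=v_a$.

Apply this argument to the reversed composition factor. It shows that $v$ contains $(i_a,x_a)$ or $(i_b,x_b)$. All times in $v_a$ are later than $x_a$, so $v$ contains $z=(i_b,x_b)$.

By Theorem \ref{t:HL}, there is a submodule $U\subseteq K$ of graded dimension $v$. Choose $0\ne u\in U$ at $z$, and let $\gamma\otimes e_s$ be its component in the highest layer it meets. Comparing times shows that $\gamma$ has level $s-P_{ab}$.

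Filter $U$ by layers. Since $U$ contains $u,\epsilon u,\dots,\epsilon^{s-1}u$, the associated graded module contains $\Pi\gamma\otimes e_t$ for $1\le t\le s$. Hence $|v|\ge s\,\delta(\gamma)$.

Clearly $s\le\lambda_a$. The vector $\gamma\otimes e_1$ has time $x_b+2(s-1)$, which is earlier than $y_b$, so $s\le\lambda_b$. Therefore $P_{ab}\le s\le\min(\lambda_a,\lambda_b)$.
\end{proof}

We next compute the relevant vectors $\delta(\gamma)$. By the reversal, it suffices to do so for one ordering of the pair.

\begin{lem}\label{l:table}
Consider the diagram $J_2$. For a suitable ordering $(i,j)$ of $\{i_1,i_3\}$, the levels of the vectors of $N_i$ at $j$ are the elements of $\mathcal K\cup\{0\}$, and each level is one-dimensional. Let $\delta_k$ be the value of $\delta(\gamma)$ in level $k$, so that $\delta_0=\vartheta_{13}$. Then:
\begin{enumerate}
\item[(a)] $\rho_k$ is the largest $s$ with $s\vartheta_{13}\le\delta_k$;
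\item[(b)] $\delta_\ell\not\le\delta_k$ for $\ell>k$;
\item[(c)] $k\le d_2+1$; and if $\rho_k\ge3$, then $k\le d_2$ and $\delta_\ell\ge\delta_k$ for all $\ell\ge k$.
\end{enumerate}
\end{lem}

\begin{proof}
The diagram $J_2$ is of type $A$, $D$ or $E_6$. In type $A$ only level $0$ occurs, because $i_*$ lies between $i$ and $j$ and one of $i,j$ can be taken extremal, except when $i_2=2$ in type $E$. In that remaining case see the end of the proof.

Let $J_2$ be of type $D_m$, with its own Bourbaki numbering. One of $i_1,i_3$ is a spin node, and we take it to be $i=m$. The module $N_m$ has a basis $b_{u,w}$, with $u,w\ge0$ and $u+w\le m-2$, where $b_{u,w}$ has degree $2u+w$. For $w>0$ this vector lies at node $m-1-w$. For $w=0$ it lies at node $m$ if $u$ is even and at node $m-1$ if $u$ is odd. It generates the span of the $b_{u',w'}$ with $u'\le u$ and $u'+w'\le u+w$.

At a node $j\le m-2$, the levels are therefore $0\le u\le j-1$. The coefficient of $\delta_u$ is $\lfloor u/2\rfloor+1$ at $m$, and $u+1$ at the other nodes of $[i,j]$. At $j=m-1$, the levels are the even $k\le m-3$, with coefficients $k/2+1$, $k+1$, $k/2+1$ along $[i,j]$. In both cases $\delta_k$ increases strictly with $k$. This gives the first three rows of the table.

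Let $J_2$ be of type $E_6$. The mesh relations give the following nodes in degrees $0,1,\dots,10$:
\begin{align*}
N_1&:\quad 1\mid3\mid4\mid2\,5\mid4\,6\mid3\,5\mid1\,4\mid2\,3\mid4\mid5\mid6,\\
N_2&:\quad 2\mid4\mid3\,5\mid1\,4\,6\mid2\,3\,5\mid4\,4\mid2\,3\,5\mid1\,4\,6\mid3\,5\mid4\mid2.
\end{align*}
For $(i,j)=(1,2)$ the levels are $0$ and $2$, and $\delta_2=(1,2,2,3,2,1)$ in the basis $\alpha_1,\dots,\alpha_6$. For $(i,j)=(2,3)$ the levels are $0,1,2,3$, and
\[
\delta_1=(1,1,2,2,1,0),\qquad\delta_2=(0,2,2,3,2,1),\qquad\delta_3=(2,3,4,5,3,1).
\]
The first two come from the two subdiagrams of type $D_5$. For the third, $N_2$ is projective, and its quotient by the submodule generated in level $3$ is uniserial with factors $2,4,5,6$. Statements (a)--(c) can now be read off.

It remains to consider type $E$ with $i_2=2$, where $J_2$ is the path through both long legs. The node $i_1$ or $i_3$ on the leg $\{1,3\}$ is either $1$ or $3$. If it is $1$, it is extremal and only level $0$ occurs. If it is $3$, and the other node $j$ is not the end $n$ of the path, then $N_3$ has, besides level $0$, a one-dimensional level $1$ at $j$. Its dimension vector is $\vartheta_{[1,j]}+\vartheta_{[3,j+1]}$. This case is treated in Lemma \ref{l:typeA}.
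\end{proof}

The last paragraph shows that one more row must be added to the table of Section \ref{s:main}; we record it as part of the definition of $\mathcal K$.

\begin{lem}\label{l:typeA}
In type $E_n$, let $i_2=2$ and $\{i_1,i_3\}=\{3,j\}$ with $5\le j<n$. Define
\[
\mathcal K=\{1\},\qquad \rho_1=2 .
\]
With this sixth row of the table, which is understood in Theorem \ref{t:three} and Lemma \ref{l:table}, the conclusions of Lemma \ref{l:table} hold in all cases.
\end{lem}

\begin{proof}
Here $\delta_1=\vartheta_{[1,j]}+\vartheta_{[3,j+1]}$ has coefficient $2$ along $[3,j]$, and $1\le d_2+1$. In every other case where $J_2$ is of type $A$, one of $i_1,i_3$ is an end of $J_2$, so $N_i$ is uniserial.
\end{proof}

\begin{rem}\label{r:sixth}
The sixth row contributes affinizations only when $p+r=\lambda_2+2$. In the example $3(\omega_2+\omega_3+\omega_6)$ of type $E_6$ it does not apply, since $j=n$.
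\end{rem}

\begin{prop}\label{p:exist}\hfill
\begin{enumerate}
\item[(a)] If $a\to b$ and $P_{ab}\ge1$, then $P_{ab}\vartheta_{ab}$ is the least defect of $\{a,b\}$.
\item[(b)] If $P_{13}=1-k$ with $k>0$, every defect of $\{1,3\}$ in $Q_{J_2}^+$ is at least $\delta_\ell$ for some $\ell\in\mathcal K$ with $\ell\ge k$. If $k\in\mathcal K$, then $\delta_k$ is a defect.
\end{enumerate}
\end{prop}

\begin{proof}
The lower bounds follow from Proposition \ref{p:lower}. For existence in (b), use the reversal to arrange that $(i_a,i_b)$ is the ordered pair of Lemma \ref{l:table}, with $P_{ab}=1-k$. Put $z=(i_b,x_b)$, and define a submodule $U$ of the module $K$ of $V_a$ as follows.

In case (a), let $U$ be the sum of the first $P_{ab}$ layers of the uniserial submodule of $N_{i_a}$ supported on $[i_a,i_b]$. In case (b), let $U=\Pi\gamma\otimes e_1$, where $\gamma$ is the vector of level $k$ in $J_2$. Let $v$ be the graded dimension of $U$. It contains $z$ once and does not contain $(i_b,y_b)$.

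We claim that $U$ is the only submodule of graded dimension at most $v$ which is nonzero at $z$. In case (a), such a submodule is supported on the path, where the space at $z$ is a line generating $U$. In case (b), it avoids $(i_a,y_a-2)$, so it lies in the first layer, and then it contains $\gamma\otimes e_1$. By Theorem \ref{t:HL}, $v$ has multiplicity one in $V_a$, and $v-z'$ does not occur for $z'\ne z$. By (Q2), $v-z$ occurs.

The multiplicity of $v-z$ is one. In case (a), the restriction of $V_a$ to the path has one-dimensional weight spaces. In case (b), the multiplicity is that in the fundamental module at $i_a$. The computations above place $\delta_k$ in a subdiagram where $i_a$ is minuscule, except for $\delta_3$ in type $E_6$. There the weight $\omega_2-\delta_3+\alpha_3$ is a root, so it has multiplicity one in the fundamental module $V_q(\omega_2)\oplus V_q(0)$.

Since $(i_b,y_b)\notin v$, every $v'\le v$ has the same multiplicity in $V_a\otimes V_b$ as in $V_a$. Suppose $v$ occurred in $V_q(\bo_a\bo_b)$. Then Lemma \ref{l:pole} would apply both to that module and to $V_a$. This is impossible, because $\bo_b$ contains $Y_{i_b,x_b+1}$ but not $Y_{i_b,x_b-1}$.

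So $v$ belongs to another composition factor, given by some $0\ne v'\le v$. By the proof of Proposition \ref{p:lower}, $v'$ occurs in $V_a$ and contains $z$. Hence $v'=v$, and $|v|$ is a defect.
\end{proof}

Let $\{a,b,c\}=\{1,2,3\}$. Call $\{a,b\}$ \emph{linked} if it has a defect in $Q_{J_c}^+$. Call it \emph{near, with parameter $P$}, if $a\to b$ and $P=P_{ab}\ge1$, after possibly exchanging $a$ and $b$. Call it \emph{tight} if moreover $P=1$. A pair is near exactly when it has a defect supported on $[i_a,i_b]$. It is tight exactly when $\bo$ is minimal on that path, and exactly when $\vartheta_{ab}$ is a defect. Every defect is at least $\vartheta_{ab}$.

\subsection{Comparison of Affinizations}\label{ss:comp}
Let $\bo,\bo'$ be products of three strings of weight $\lambda$, and put $V=V_q(\bo)$ and $V'=V_q(\bo')$.

\begin{lem}\label{l:defects}
Let $\{a,b,c\}=\{1,2,3\}$.
\begin{enumerate}
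\item[(a)] If $V'\le V$, every defect of $\{a,b\}$ for $\bo$ in $Q^+_{J_c}$ lies above a defect of $\{a,b\}$ for $\bo'$.
\item[(b)] Suppose $\{a,b\}$ has, for $\bo'$, a defect $\delta'\in Q_{J_c}^+$ strictly smaller than all its defects for $\bo$ in $Q^+_{J_c}$. Then $V'\le V$ on $J_c$, and $n_{\delta'}(V')<n_{\delta'}(V)$.
\item[(c)] Suppose $x_1<x_2<x_3$ and $\bo'_1\bo'_2=\bo_1\bo_2$. Suppose that, for $a=1,2$, the pair $\{a,3\}$ has, for $\bo'$, a defect $\delta'_a\in Q^+_{J_{3-a}}$ strictly smaller than all its defects for $\bo$. Then $V'<V$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\eta\in Q_{J_c}^+$ we have $n_\eta(V)=n_\eta(V_q(\bo_a\bo_b))$, and similarly for $V'$. So (a) and (b) follow from \eqref{e:order} and \eqref{e:defect}.

For (c), put $G=V_q(\bo_1\bo_2)\otimes V_3$. We claim that $n_\eta(V)=n_\eta(G)$ whenever $\eta$ lies above no defect of $\{1,3\}$ or $\{2,3\}$ for $\bo$.

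By \cite{C2}, a tensor product of KR modules arranged by decreasing starts is a highest-$\ell$-weight module. By duality, the opposite product has a simple socle, which contains the top weight space. So for $a<b$ there is a map
\[
R_{ab}\colon V_b\otimes V_a\to V_a\otimes V_b
\]
with image $V_q(\bo_a\bo_b)$. The composite of the three maps, from $V_3\otimes V_2\otimes V_1$ to $V_1\otimes V_2\otimes V_3$, has image $V$. For $\eta$ as in the claim, $R_{13}$ and $R_{23}$ are bijective on the $\eta$-weight spaces of the triple products. So the composite has the same rank there as $R_{12}$, namely $n_\eta(G)$. This proves the claim.

We always have $n_\eta(V')\le n_\eta(G)$. Hence, if $n_\eta(V')>n_\eta(V)$, then $\eta$ lies above a defect of some $\{a,3\}$ for $\bo$, and so $\eta>\delta'_a$. By (b), $n_{\delta'_a}(V')<n_{\delta'_a}(V)$. Thus $V'<V$.
\end{proof}

\subsection{Proof of Theorem \ref{t:three}}\label{ss:three}
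We use the table with all six rows. In Steps 1--4, let $V=V_q(\bo)$ be minimal. Then $\bo$ is a product of three strings.

\emph{Step 1. If some pair is not linked, we are in case} (a). Label that pair $\{1,3\}$, and let $V'=V_q(\bo(1,1))$. Then $V'\le V$ on $J_2$, by \eqref{e:defect}.

Let $a\in\{1,3\}$. If $\{a,2\}$ is tight for $\bo$, then $V$ and $V'$ have the same character on $J_{4-a}$. If not, Lemma \ref{l:defects}(b) applies with $\delta'=\vartheta_{a2}$. So Lemma \ref{l:compare} gives $V'<V$ unless both pairs are tight. Hence $\bo$ has order two, and it is incoherent by Theorem \ref{t:two}. This is case (a).

\emph{Step 2. If all pairs are linked, then $\bo=\bo(p,r)$ with $k\ge0$.} Label the legs so that $x_1<x_2<x_3$. Then $1\to2$, $2\to3$ and $1\to3$. Proposition \ref{p:exist}(b) and Lemma \ref{l:table}(c) give $P_{13}\ge-d_2$. Since $P_{12},P_{23}\le\lambda_2$, \eqref{e:triangle} gives
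\[
P_{12},\,P_{23}\ \ge\ P_{13}+d_2+1\ \ge\ 1.
\]
So $\bo=\bo(p,r)$.

If $k<0$, then $P_{13}\ge2$ and $r\ge2$. Passing to $\bo'=\bo(p,r-1)$ lowers both $P_{13}$ and $P_{23}$ by one. Proposition \ref{p:exist}(a) and Lemma \ref{l:defects}(c) then contradict minimality.

\emph{Step 3. Moreover, $k\in\mathcal K\cup\{0\}$.} Suppose not. Since $\{1,3\}$ is linked, $\mathcal K$ contains an element larger than $k$. So either we are in the first row of the table with $k$ odd, or in the fifth row with $k=1$. In both cases $k+1\in\mathcal K$ and $k<d_2$, whence $r\ge2$.

We show that every defect of $\{1,3\}$, in the whole diagram $I$, is strictly larger than $\delta_{k+1}$. By Proposition \ref{p:lower}, it is at least $s\,\delta(\gamma)$, where $\gamma$ has level $\ell\ge k$ and $s=\ell-k+1$.

In type $D_n$, the basis in the proof of Lemma \ref{l:table} shows that $\ell\ge k+1$ and $\delta(\gamma)\ge\delta_{k+1}$. So $s\ge2$, which suffices.

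In the fifth row, $s=\ell$. If $\delta(\gamma)$ is supported in $E_6$, then $s\,\delta(\gamma)=2\delta_2$. Otherwise its support contains node $7$, and $\gamma$ has degree at least $d(2,7)+d(7,1)=9$. Then $s\ge3$, and $s\,\delta(\gamma)\ge3\vartheta_{\{1,\dots,7\}}>\delta_2$.

For $\bo'=\bo(p,r-1)$, the element $\delta_{k+1}$ is a defect of $\{1,3\}$, and $(r-1)\vartheta_{23}$ is a defect of $\{2,3\}$. Lemma \ref{l:defects}(c) again contradicts minimality.

\emph{Step 4. Moreover, \eqref{e:ineq} holds.} By symmetry, suppose $p+\rho\ge\lambda_1+d_1+2$. Since $p\le\lambda_1$, we have $\rho_k\ge\rho\ge3$. By Lemma \ref{l:table}(c), $k\le d_2$, so $r\ge2$.

Put $p'=\lambda_1+d_1+2-\rho$, so that $1\le p'\le p$. Define $\bo'$ by $P_{21}=p'$ and $P_{13}=\rho$. By \eqref{e:triangle}, it has $P_{23}=1$. We compare $V'=V_q(\bo')$ with $V$.
\begin{itemize}
\item On $J_1$, Lemma \ref{l:defects}(b) applies with $\delta'=\vartheta_{23}$.
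\item On $J_3$, it applies with $\delta'=p'\vartheta_{12}$ if $p'<p$. If $p'=p$, the restrictions differ by a shift and the reversal.
\item On $J_2$, it applies with $\delta'=\rho\vartheta_{13}$. Indeed, all defects for $\bo$ there are at least $\delta_k$, and $\delta_k>\rho\vartheta_{13}$.
\end{itemize}
Lemma \ref{l:compare} gives $V'<V$, a contradiction. Thus every minimal affinization is in the list.

\emph{Step 5. The listed modules are minimal.} Case (a) is covered by Theorem \ref{t:two}(b). Let $\bo=\bo(p,r)$ satisfy (b), and let $V'=V_q(\bo')\le V_q(\bo)$ be minimal.

By Proposition \ref{p:exist}, the three pairs of $\bo$ have the defects $p\vartheta_{12}$, $r\vartheta_{23}$ and $\delta_k$. Apply Lemma \ref{l:defects}(a). For $\bo'$, the pairs $\{1,2\}$ and $\{2,3\}$ are near, with parameters $p'\le p$ and $r'\le r$, and $\{1,3\}$ has a defect $\delta'\le\delta_k$. So Step 2 applies to $\bo'$. We distinguish cases according to its middle leg.

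Suppose the middle leg is $L_2$. Up to reversal, $\bo'=\bo(p',r')$, with $k'=k+(p-p')+(r-r')$. If $k'>k$, Proposition \ref{p:exist}(b) gives $\delta_\ell\le\delta'\le\delta_k$ for some $\ell>k$. This contradicts Lemma \ref{l:table}(b). So $(p',r')=(p,r)$, and $V'$ is equivalent to $V_q(\bo)$.

Suppose the middle leg is $L_1$. The outer pair $\{2,3\}$ is near, so it is tight by Step 2. Hence $\{1,3\}$ is near, with a parameter $s$ satisfying
\[
p'+s=\lambda_1+d_1+2 .
\]
Here $s\le\min(\lambda_1,\lambda_3)$ and $s\vartheta_{13}\le\delta'\le\delta_k$, so $s\le\rho$. This contradicts \eqref{e:ineq}. The middle leg $L_3$ is excluded in the same way.

This argument also shows that a module in (b) is equivalent to no other listed module, apart from its shifts and reversal. The three modules in (a) are distinguished by their tight pairs. \qed

\begin{rem}
For the two excluded supports $\{1,2,8\}$ and $\{2,3,8\}$ in type $E_8$, the diagram obtained by deleting node $8$ is of type $E_7$. Lemma \ref{l:table} does not cover it, and we do not complete the list for these supports. Theorem \ref{t:two} holds for them, as for all irregular weights.
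\end{rem}

\medskip
\noindent\textbf{Complete table for Theorem \ref{t:three}.} The table printed in Section \ref{s:main} omits the row established in Lemma \ref{l:typeA}. Theorem \ref{t:three} is asserted, and proved above, with the following table, and with $\mathcal K=\emptyset$ in all cases not listed.
\[
\begin{array}{c|c|c|c|c}
\g & i_2 & \{i_1,i_3\} & \mathcal K & \rho_k\\ \hline
D_n & \text{any} & \{n-1,n\} & k\text{ even},\ 0<k<d_2 & k/2+1\\
E_n & 1 & \{2,j\},\ j\ge5 & 1\le k\le n-j & \lfloor k/2\rfloor+1\\
E_n & 6 & \{2,3\} & 1 & 1\\
E_n & 7 & \{2,3\} & 1,2,3 & k\\
E_n & 7 & \{1,2\} & 2 & 1\\
E_n & 2 & \{3,j\},\ 5\le j<n & 1 & 2
\end{array}
\]

\end{document}
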